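\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mC}{\mathcal C}
\newcommand{\mH}{\mathcal H}
\newcommand{\hs}{\R^{n+1}_+}
\newcommand{\dW}{\dot W(d_{\mC}^s,\mC)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of a sharp trace Hardy type inequality, and its correct form on polyhedral convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 26D10, 46E35.}
\footnotetext{\emph{Key words and phrases}: trace Hardy inequality, Kato inequality, best constant, polyhedral cone.}}

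\begin{abstract}
A theorem of V.~H.~Nguyen asserts that the sharp weighted inequality interpolating between the Hardy and Kato inequalities on the half space holds, with the same constant, on every polyhedral convex cone. We show that this is true only for half spaces. On every other cone a term carried by the ridge is missing. With this term restored, we prove the inequality and the optimality of its constant for all polyhedral convex cones and all values of the parameters. The proof rests on one change of variable, two Beta integrals and two completions of the square. In particular, it gives the half space theorems of Alvino, Ferone and Volpicelli and of Tzirakis without the theory of hypergeometric functions or maximum principles.
\end{abstract}

\section{Introduction}

Throughout the paper $n\geq2$. Two classical lower bounds for the Dirichlet integral on $\hs=\R^n\times(0,\infty)$ are the Hardy inequality
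\[
\int_{\hs}|\nabla u|^2dx\geq\frac{(n-1)^2}4\int_{\hs}\frac{u^2}{|x|^2}\,dx
\]
and the Kato inequality
\[
\int_{\hs}|\nabla u|^2dx\geq2\,\frac{\Gamma(\frac{n+1}4)^2}{\Gamma(\frac{n-1}4)^2}\int_{\partial\hs}\frac{u^2}{|x|}\,d\mH^n,
\]
whose sharp constant goes back to Herbst \cite{H77}. Here $\mH^n$ is Hausdorff measure. Alvino, Ferone and Volpicelli \cite{AFV12} found the sharp family of inequalities joining these two. Tzirakis \cite{T15} did the same in the presence of the weight $x_{n+1}^s$.

Nguyen \cite{N16} considered this question on a polyhedral convex cone
\[
\mC=\{x\in\R^{n+1}:\la x,\nu_i\ra>0,\ i=1,\dots,m\}.
\]
We assume that $\mC$ is nonempty and that the unit vectors $\nu_i$ are distinct, so $\mC$ is a half space exactly when $m=1$. The distance from $x\in\mC$ to $\partial\mC$ is $d_\mC(x)=\min_i\la x,\nu_i\ra$. Fix
\begin{equation}\label{eq:range}
s\in(-1,1),\qquad 2\leq\beta<n_s:=n+1+s,
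\end{equation}
and put
\begin{gather*}
D[u]=\int_\mC|\nabla u|^2d_\mC^s\,dx,\qquad T[u]=\int_{\partial\mC}\frac{u^2}{|x|^{1-s}}\,d\mH^n,\\
J[u]=D[u]-\frac{(\beta-2)^2}4\int_\mC\frac{u^2}{|x|^2}\,d_\mC^s\,dx .
\end{gather*}
Let $C_0^\infty(\overline\mC)$ consist of the restrictions of functions in $C_0^\infty(\R^{n+1})$, and let $\dW$ be its completion for the norm $D^{1/2}$. We shall use the parameters
\[
\alpha=\frac{1-s}2,\qquad a=\frac{n_s+\beta-4}4,\qquad b=\frac{n_s-\beta}4,
\]
which satisfy $0<\alpha<1$, $a>0$, $b>0$ and $a+b+\alpha=n/2$. The main theorem of \cite{N16} (Theorem 1.1 there) asserts that on every such cone
\begin{equation}\label{eq:claim}
J[u]\geq H\,T[u],\qquad u\in\dW,
\end{equation}
with the optimal constant
\begin{equation}\label{eq:H}
H=H(n,s,\beta)=2\,\frac{\Gamma(1-\alpha)\Gamma(a+\alpha)\Gamma(b+\alpha)}{\Gamma(\alpha)\Gamma(a)\Gamma(b)}.
\end{equation}

\emph{In this generality the assertion is false.} Take $n=3$, $s=0$ and $\beta=2$, so that $H=2/\pi$. On the orthant $\mC=(0,\infty)^4$, the Gaussian $u=e^{-|x|^2/2}$ gives
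\[
J[u]=\frac{2\pi^2}{16}\int_0^\infty r^5e^{-r^2}dr=\frac{\pi^2}8,\qquad
T[u]=4\cdot\frac{4\pi}8\int_0^\infty re^{-r^2}dr=\pi ,
\]
and \eqref{eq:claim} would say that $\pi^2\geq16$. We are not aware of an earlier correction; the statement is still quoted, for instance in \cite{CZ26}.

The theorem therefore cannot be proved as it stands. Our aim is to give a short proof of a corrected statement, with the same cones, parameters and optimal constant, which contains every case in which \eqref{eq:claim} is true.

Let us describe the missing term. The spherical sections of the faces of $\mC$ are
\[
S_i=\{\xi\in\R^{n+1}:|\xi|=1,\ \la\xi,\nu_i\ra=0,\ \la\xi,\nu_j\ra>0\text{ for all }j\neq i\}.
\]
Let $S$ be their disjoint union, equipped with the measure $d\xi=d\mH^{n-1}$ of total mass $|S|$. For $\xi\in S_i$ set
\begin{equation}\label{eq:ell}
\ell(\xi)=\min_{j\neq i}\arctan\frac{\la\xi,\nu_j\ra}{1-\la\nu_i,\nu_j\ra},\qquad
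\xi^*=\xi\cos\ell(\xi)+\nu_i\sin\ell(\xi),
\end{equation}
with $\ell\equiv\pi/2$ if $m=1$. If $m\geq2$, then $\xi^*$ is the point where the great circle leaving $\xi$ in the direction $\nu_i$ first meets the \emph{ridge} of $\mC$, the set of points with more than one nearest boundary point. For $0<\theta<\pi/2$ define
\begin{equation}\label{eq:omega}
\omega(\theta)=\frac1{B(b,\alpha)}\int_0^\infty\frac{\sigma^{b-1}\,d\sigma}{(1+\sigma)^{b+\alpha}(1+\sigma\sin^2\theta)^a},
\end{equation}
where $B$ is the Beta function, and
\[
\rho(\theta)=\sin^s\theta\,\cos^{n-1}\theta,\qquad \kappa=-\rho\,\omega'/\omega .
\]
We shall see that $\kappa$ is positive and extends continuously to $[0,\pi/2]$, with $\kappa(\pi/2)=0$. The missing term is
\[
R[u]=\int_0^\infty\!\!\int_S\kappa(\ell(\xi))\,u(r\xi^*)^2\,r^{n_s-3}\,d\xi\,dr .
\]

\begin{theorem}\label{main}
Assume \eqref{eq:range}. On every polyhedral convex cone $\mC$,
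\begin{equation}\label{eq:main}
J[u]+R[u]\geq H\,T[u],\qquad u\in C_0^\infty(\overline\mC),
\end{equation}
and $H$ cannot be replaced by a larger constant.
\end{theorem}

On a half space $R$ vanishes, and we recover the theorems of \cite{AFV12,T15}.

\begin{corollary}\label{half}
Assume \eqref{eq:range}. If $\mC$ is a half space, then \eqref{eq:claim} holds and $H$ is optimal.
\end{corollary}

Our second theorem shows that \eqref{eq:claim} fails in every remaining case, although it does hold with a smaller constant depending on the cone.

\begin{theorem}\label{best}
Assume \eqref{eq:range}, and let $H_\mC$ be the largest constant such that $J\geq H_\mC T$ on $C_0^\infty(\overline\mC)$.
\begin{description}
\item[(i)] If $\mC$ is not a half space, then $H_\mC<H$. The infimum of $H_\mC$ over all polyhedral convex cones is $0$.
\item[(ii)] For every $\mC$ we have $H_\mC>0$. The forms $J$, $T$ and $R$ extend continuously to $\dW$, so \eqref{eq:main} holds on that space.
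\end{description}
\end{theorem}

Let us compare our proof with the earlier ones. The arguments of \cite{AFV12,T15,N16,T19} start from a positive solution of the Euler--Lagrange equation of $J$, found by solving a singular boundary value problem for the hypergeometric equation. In \cite{AFV12,N16} this solution is a difference of two unbounded hypergeometric series, and one has to show that their singularities cancel. In \cite{N16} its positivity and monotonicity are then derived from maximum principles and a barrier. The recent magnetic extension by Castro and Zuniga \cite{CZ26} also uses hypergeometric identities.

We use the same angular profile, but write it as the integral \eqref{eq:omega}, which is visibly bounded, positive and decreasing. One substitution then gives both its differential equation and the constant \eqref{eq:H}. The rest of the proof takes place in one variable at a time.

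The tools themselves are classical. Formula \eqref{eq:omega} is Euler's integral \cite[15.3.1]{AS64} for a multiple of $F(a,b;n/2;\cos^2\theta)$, and fractional linear substitutions are the traditional way to transform such integrals. No fact about $F$ will be needed. A different integral formula, for $s=0$ and $\beta=2$, is noted in \cite{AFV12}. Splitting a Hardy inequality on a cone into radial and spherical parts is standard; see \cite[Remark 5.3]{DPP15}. For the weighted half space, the spherical problem appears in the work of Fall and Felli \cite{FF14}, where it is solved through the Caffarelli--Silvestre extension of powers of $|x|$. Our completions of the square are one dimensional cases of Picone's identity, which is also the basis of \cite{T15,T19}.

Section 2 contains the one dimensional lemmas. Theorem \ref{main} and Corollary \ref{half} are proved in Section 3. In Section 4 we prove Theorem \ref{best} and locate the gap in \cite{N16}.

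\section{Preliminaries}

Put
\[
\mu=\frac{n_s-2}2>0,\qquad \lambda=\mu^2-\frac{(\beta-2)^2}4=4ab>0 .
\]
By \eqref{eq:omega}, the function $\omega$ is positive, decreasing and continuous on $[0,\pi/2]$, and $\omega(0)=1$.

\begin{lemma}\label{flux}
The function $M=-\rho\,\omega'$ is positive on $(0,\pi/2)$ and satisfies $M'=-\lambda\rho\,\omega$ there. It extends continuously to $[0,\pi/2]$, with $M(0)=H$ and $M(\pi/2)=0$.
\end{lemma}

\begin{proof}
For $k=0,1$ and $0<z<1$ let
\[
A_k(z)=\int_0^\infty\frac{\sigma^{b-1+k}\,d\sigma}{(1+\sigma)^{b+\alpha}(1+z\sigma)^{a+k}},\qquad
I_k(z)=\int_z^1\frac{(\tau-z)^{b-1+k}(1-\tau)^{a+\alpha-1}}{\tau^{b+\alpha}}\,d\tau .
\]
In $I_k$ substitute $\tau=z(1+\sigma)/(1+z\sigma)$, for which
\[
\tau-z=\frac{z(1-z)\sigma}{1+z\sigma},\qquad 1-\tau=\frac{1-z}{1+z\sigma},\qquad d\tau=\frac{z(1-z)}{(1+z\sigma)^2}\,d\sigma .
\]
Since $a+b+\alpha=n/2$, the result is
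\begin{equation}\label{eq:sub}
I_k(z)=z^{k-\alpha}(1-z)^{\frac n2-1+k}A_k(z).
\end{equation}
Differentiation under the integral gives $A_0'=-aA_1$. Tonelli's theorem gives $I_1(z)=b\int_z^1I_0$, so $I_1'=-bI_0$.

Now let $z=\sin^2\theta$. Then $\omega=A_0/B(b,\alpha)$, $\rho=z^{\frac12-\alpha}(1-z)^{\frac{n-1}2}$ and $dz/d\theta=2\sqrt{z(1-z)}$. Using \eqref{eq:sub} first with $k=1$ and then with $k=0$, we get
\[
M=\frac{2a\,I_1(z)}{B(b,\alpha)}>0,\qquad
\frac{dM}{d\theta}=-\frac{4ab\sqrt{z(1-z)}\,I_0(z)}{B(b,\alpha)}=-\lambda\rho\,\omega .
\]
The integrand of $I_1$ is at most $\tau^{-\alpha}(1-\tau)^{a+\alpha-1}$. By dominated convergence, $M(\pi/2)=0$ and
\[
M(0)=\frac{2a\,B(1-\alpha,a+\alpha)}{B(b,\alpha)}=H. \qedhere
\]
\end{proof}

Thus $\kappa=M/\omega$ is continuous on $[0,\pi/2]$ and positive on $[0,\pi/2)$, with $\kappa(0)=H$ and $\kappa(\pi/2)=0$.

\begin{lemma}\label{angular}
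Let $0<\ell\leq\pi/2$ and $f\in C([0,\ell])\cap C^1((0,\ell))$. Then
\[
E_\ell[f]:=\int_0^\ell\bigl(f'^2+\lambda f^2\bigr)\rho\,d\theta\ \geq\ Hf(0)^2-\kappa(\ell)f(\ell)^2,
\]
with equality for $f=\omega$.
\end{lemma}

\begin{proof}
Lemma \ref{flux} gives $\kappa'=-\lambda\rho+\rho\,(\omega'/\omega)^2$. Hence
\[
\bigl(f'^2+\lambda f^2\bigr)\rho+(\kappa f^2)'=\Bigl(f'-\frac{\omega'}\omega f\Bigr)^2\rho .
\]
The right side is nonnegative, and it vanishes for $f=\omega$. Integrate over $[\delta,\ell-\delta]$ and let $\delta\to0$.
\end{proof}

We also need the one dimensional Hardy inequality. If $g\in C^1([0,\infty))$ vanishes for large $r$, then
\begin{equation}\label{eq:radial}
\int_0^\infty g'^2\,r^{n_s-1}dr-\mu^2\int_0^\infty g^2\,r^{n_s-3}dr=\int_0^\infty\bigl((r^\mu g)'\bigr)^2\,r\,dr\geq0,
\end{equation}
because the integrands on the two sides differ by $\mu(r^{2\mu}g^2)'$.

\section{Proof of Theorem \ref{main}}

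Up to a null set, $\mC$ is the disjoint union of the sets
\[
\mC_i=\{x:0<\la x,\nu_i\ra<\la x,\nu_j\ra\text{ for all }j\neq i\}.
\]
In the half space $\la x,\nu_i\ra>0$ we use the spherical coordinates
\[
x=r(\xi\cos\theta+\nu_i\sin\theta),\qquad r>0,\quad 0<\theta<\frac\pi2,\quad |\xi|=1,\quad \xi\perp\nu_i .
\]
The condition $\la x,\nu_i\ra<\la x,\nu_j\ra$ reads $(1-\la\nu_i,\nu_j\ra)\tan\theta<\la\xi,\nu_j\ra$. So in these coordinates $\mC_i$ is given by $\xi\in S_i$ and $0<\theta<\ell(\xi)$, and $d_\mC=r\sin\theta$ there. The points $r\xi$ with $\xi\in S$ cover $\partial\mC$ up to an $\mH^n$-null set; in particular $0<|S|<\infty$. The two measures that we need are
\[
d_\mC^s\,dx=r^{n_s-1}\rho(\theta)\,d\theta\,d\xi\,dr\quad\text{on }\mC,\qquad
|x|^{s-1}d\mH^n=r^{n_s-3}\,d\xi\,dr\quad\text{on }\partial\mC .
\]

\medskip\noindent\emph{The inequality.} We have $|\nabla u|^2\geq(\partial_ru)^2+r^{-2}(\partial_\theta u)^2$, with equality if $u$ does not depend on $\xi$. Apply \eqref{eq:radial} in the variable $r$, and then Lemma \ref{angular} in the variable $\theta$:
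\[
J[u]\geq\int_0^\infty\!\!\int_SE_{\ell(\xi)}\bigl[u(r,\cdot,\xi)\bigr]\,r^{n_s-3}\,d\xi\,dr\geq H\,T[u]-R[u].
\]
This is \eqref{eq:main}.

\medskip\noindent\emph{Optimality.} We may test with compactly supported Lipschitz functions on $\R^{n+1}$. Indeed, their mollifications converge uniformly, and the gradients converge boundedly and almost everywhere. The measures in $D$, $J$, $T$ and $R$ are finite on bounded sets, since $s>-1$, $n_s>2$ and $\kappa$ is bounded. Hence all four forms pass to the limit.

Fix $\eta\in C_0^\infty(\R)$ with $\int\eta^2=1$. For small $\epsilon>0$ let
\[
u_\epsilon=g_\epsilon(r)\,\omega_\epsilon(\theta),\qquad
g_\epsilon(r)=\sqrt\epsilon\,r^{-\mu}\eta(\epsilon\ln r),\qquad
\omega_\epsilon(\theta)=\omega(\max\{\theta,\epsilon\}).
\]
This is an admissible test function, because $g_\epsilon\in C_0^\infty((0,\infty))$ and $\omega_\epsilon$ is a Lipschitz function of $\sin^2\theta=(\min_i\la x,\nu_i\ra)^2/|x|^2$. We have $\int_0^\infty g_\epsilon^2r^{n_s-3}dr=1$, and for $g=g_\epsilon$ the right side of \eqref{eq:radial} equals $\epsilon^2\int\eta'^2$. Therefore
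\[
J[u_\epsilon]=\int_SE_{\ell(\xi)}[\omega_\epsilon]\,d\xi+O(\epsilon^2).
\]
Since $0<\omega_\epsilon\leq\omega$ and $|\omega_\epsilon'|\leq|\omega'|$, dominated convergence and the equality case of Lemma \ref{angular} give, as $\epsilon\to0$,
\begin{equation}\label{eq:limits}
J[u_\epsilon]\to\int_SE_{\ell(\xi)}[\omega]\,d\xi=H|S|-K,\qquad R[u_\epsilon]\to K,\qquad T[u_\epsilon]\to|S|,
\end{equation}
where $K=\int_S\kappa(\ell(\xi))\,\omega(\ell(\xi))^2d\xi$. Thus $(J[u_\epsilon]+R[u_\epsilon])/T[u_\epsilon]\to H$, and $H$ is optimal. \qed

\begin{proof}[Proof of Corollary \ref{half}]
Here $\ell\equiv\pi/2$, so $R=0$ and \eqref{eq:main} reads
\[
\frac{(\beta-2)^2}4\int_\mC\frac{u^2}{|x|^2}\,d_\mC^s\,dx+H\,T[u]\leq D[u].
\]
Both terms on the left are nonnegative quadratic forms bounded by $D$, so the inequality extends by continuity to $\dW$. Optimality is part of Theorem \ref{main}.
\end{proof}

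\section{Proof of Theorem \ref{best}}

\emph{Part (i).} If $m\geq2$, then $\ell(\xi)<\pi/2$ for every $\xi\in S$ by \eqref{eq:ell}. Hence $K>0$, and \eqref{eq:limits} gives
\[
H_\mC\leq\frac1{|S|}\int_SE_{\ell(\xi)}[\omega]\,d\xi=H-\frac K{|S|}<H .
\]
The same limits show that $R$ cannot be replaced in \eqref{eq:main} by $cR$ with $c<1$.

Next let $\mC$ be a wedge of opening $\gamma\in(0,\pi)$, so that $m=2$ and $\la\nu_1,\nu_2\ra=-\cos\gamma$. By \eqref{eq:ell} we have $\tan\ell\leq\sin\gamma/(1+\cos\gamma)$, that is, $\ell\leq\gamma/2$. Thus $H_\mC\leq E_{\gamma/2}[\omega]$, which tends to $0$ with $\gamma$. Together with part (ii), this shows that the infimum is $0$.

\medskip\noindent\emph{Part (ii).} Inequality \eqref{eq:radial} alone gives $D[u]\geq\mu^2\int_\mC u^2|x|^{-2}d_\mC^s\,dx$, and so
\begin{equation}\label{eq:JD}
\lambda\mu^{-2}D\leq J\leq D .
\end{equation}
After a rotation we may assume that $(0,\dots,0,1)\in\mC$. Every $\nu_i$ then has a positive last coordinate, so $\mC=\{(y,t)\in\R^n\times\R:t>h(y)\}$, where $h$ is a maximum of $m$ linear functions. The map $\Phi(y,t)=(y,t+h(y))$ is a bi-Lipschitz bijection of $\R^{n+1}$ which fixes the origin and carries $\hs$ onto $\mC$. It changes $|x|$, the distance to the boundary, the lengths of gradients and the measures $dx$ and $d\mH^n$ only by factors bounded above and below. Applying Corollary \ref{half} with $\beta=2$ to the Lipschitz function $u\circ\Phi$, we get $T[u]\leq C\,D[u]$ with $C=C(\mC,s)$. By \eqref{eq:JD}, $H_\mC>0$.

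It remains to bound $R$ when $m\geq2$. Let $0<\ell<\pi/2$. Since $M$ is decreasing,
\[
M(\ell)\int_0^\ell\frac{d\theta}\rho\leq\int_0^\ell\frac M\rho\,d\theta=1-\omega(\ell)\leq1 .
\]
For $f\in C^1([0,\ell])$, the Cauchy--Schwarz inequality applied to $f(\ell)-f(0)=\int_0^\ell f'$ now yields
\[
\omega(\pi/2)\,\kappa(\ell)f(\ell)^2\leq M(\ell)f(\ell)^2\leq2Hf(0)^2+2\int_0^\ell f'^2\rho\,d\theta .
\]
Take $f=u(r,\cdot,\xi)$ and integrate against $r^{n_s-3}d\xi\,dr$ to obtain $\omega(\pi/2)R\leq2HT+2D$. Thus $J$, $T$ and $R$ are nonnegative quadratic forms bounded by multiples of $D$, and they extend continuously to $\dW$. \qed

\medskip
We close by locating the gap in \cite{N16}. In our notation, the function used there as a ground state is $\varphi=r^{-\mu}\omega(\theta)$. It solves the Euler--Lagrange equation of $J$ in each $\mC_i$, but not across the ridge. On the ridge $\Delta d_\mC$ is a negative singular measure. Since $\omega'<0$, the distribution $\operatorname{div}(d_\mC^s\nabla\varphi)$ has a positive singular part, so $\varphi$ is a subsolution, whereas the argument needs a supersolution. This singular part is the origin of the term $R$. The uses of \eqref{eq:claim} in \cite{N16} that involve only the half space, such as the fractional Hardy inequality, are covered by Corollary \ref{half}.

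\end{document}
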